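\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Packet-Size Lower Bounds for Rate-Optimal Linear Streaming Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove lower bounds on the size of the packets used by rate-optimal streaming codes. Field size $q$ can always be traded against the number $n$ of symbols in a packet, so we measure the packet size $B=n\log_2 q$ in bits. At a fixed rate, $O(\log\tau)$ bits suffice for optimal protection against random erasures under a single decoding deadline $\tau$. We show that a linear code that is rate-optimal for two deadlines $\tau_0<\tau$ has $B>\frac17\big(\frac{\tau+1}{\tau_0+1}\big)^{1/8}$. This holds over every field, for every packet length, and for time-varying encoders. Since $O(\tau)$ bits suffice, adding one short deadline raises the packet size from logarithmic to polynomial in $\tau$. For convolutional codes we obtain a bound at a single deadline, namely $n^2\log_2q=\Omega(\tau^{1/(4n)})$. Thus a rate-optimal convolutional code cannot have both bounded packet length and polynomial field size. Both results rest on a bound on the order of a triangular superregular matrix whose entries are themselves matrices.
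\end{abstract}

\section{Introduction}

Interactive applications such as conferencing and remote control have no use for a packet that arrives late, and often cannot wait for a retransmission. Streaming codes serve them by placing parity symbols inside the packets, so that each erased packet can be rebuilt within a deadline of $\tau$ time slots. For the standard sliding-window channel the best possible rate is known. The question since then has been what it costs to attain this rate.

\subsection{Field Size vs.\ Packet Size}

The usual measure of cost is the field size. However, a code over $\mathbb{F}_{2^e}$ with $n$ symbols per packet is also a binary code with $ne$ symbols per packet. No bound on the field size alone can therefore hold for all linear codes. The quantity unaffected by this change is the \emph{packet size} $B=n\log_2q$, which is the length of the shortest coded packet that the encoder can produce.

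The two classical design methods pay this cost in different ways. Diagonal embedding of a block code keeps $q$ small, but takes $n\ge\tau+1$. Convolutional codes built from superregular matrices keep $n$ small, but their known constructions take $q$ at least exponential in $\tau$. We ask whether large packets are a weakness of these methods or a necessity.

\subsection{A Brief History of the Problem}

Streaming codes were introduced by Martinian and Sundberg \cite{MS}, and diagonal embedding by Martinian and Trott \cite{MT}. Badr et al.\ \cite{Badr} proposed the channel in which each window contains either $a$ random erasures or a burst of length $b$, and bounded the rate. The bound was attained in \cite{Fong,KK}. Krishnan, Shukla and Kumar \cite{KSK} attained it over fields of size $O(\tau^2)$ for all parameters, and of size $O(\tau)$ for several families. They deduced the existence of rate-optimal convolutional codes of given column distance over small fields. They also noted that their packet length is the least possible when $\tau+1-a$ and $b$ are coprime. Explicit constructions and further linear-field families followed \cite{DFK,Vajha,SDE}.

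A code tuned to one deadline may be slow to repair even a single erasure. For this reason Ramkumar, Vajha and Kumar \cite{LRSC} introduced locally recoverable streaming codes, which meet a short deadline for one erasure and a long deadline for $a$ erasures. Their rate-optimal construction uses a very large field. Maximum distance profile (MDP) convolutional codes \cite{HRS,GRS} and MDS tree codes \cite{Pudlak} are optimal at all deadlines up to a given one, and share this drawback.

Less is known about lower bounds. Chen \cite{Chen} showed that MDP codes of profile length $L$ need fields of size $\Omega_L(n^{L-1})$. That result concerns the erasure of individual field symbols, so it does not apply to codes that need only withstand the loss of whole packets. We know of no earlier bound on $B$ that, at a fixed rate, grows faster than $\log\tau$.

\subsection{Contributions of the Present Paper}

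We work with random erasures, that is, with the case $a=b$ of the sliding-window channel. Our results are listed in Table~\ref{tab:results}.

Bound A (Theorem~\ref{thm:A}) applies to every linear code that is rate-optimal for two deadlines. For a fixed rate and a fixed short deadline, it shows that the least packet size is $\tau^{\Theta(1)}$, whereas $O(\log\tau)$ bits suffice for the long deadline alone. In particular, no choice of field or of packet length gives rate-optimal locally recoverable streaming codes with polylogarithmic packets.

Bound B (Theorem~\ref{thm:B}) applies to the rate-optimal convolutional codes studied in \cite{KSK}, with a single deadline. Over fields of polynomial size, their packet length must grow with $\tau$. Time-varying codes are not subject to this restriction.

\begin{table}[h]
\centering
\begin{tabular}{||l|l|l|l||}\hline\hline
Deadlines & Encoder & Achievable & Necessary (present paper)\\ \hline\hline
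$\tau$ & time-varying & $n=O(1)$, $q=O(\tau)$ & ---\\ \hline
$\tau$ & time-invariant & $n=\tau+1$, $q=O(\tau)$; or $n=O(1)$, $\log q=O(\tau)$ & $n^2\log q=\Omega(\tau^{1/(4n)})$\\ \hline
$\tau_0$ and $\tau$ & any & $B=O(\tau)$ & $B=\Omega(\tau^{1/8})$\\ \hline\hline
\end{tabular}
\caption{Rate-optimal linear codes for random erasures, with the rate and $\tau_0$ fixed.}
\label{tab:results}
\end{table}

The bounds have limits. We do not determine the exponent in Bound A, which lies between $1/8$ and $1$. The exponent in Bound B decays with $n$, so it does not give a polynomial bound on $B$ for long packets. Nonlinear codes, and codes that are only close to optimal, are not covered.

Section~\ref{sec:matrices} states the matrix bound on which everything depends; it is proved in the Appendix. Section~\ref{sec:framework} describes the coding framework and derives the structure that rate-optimality imposes. Bounds A and B are proved in Sections~\ref{sec:A} and~\ref{sec:B}. Section~\ref{sec:codes} gives the codes with which they are compared.

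\section{Superregular Block Matrices}\label{sec:matrices}

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$, and $[s:t]$ for the integers from $s$ to $t$. Logarithms and entropies are to base $2$. Let $V=\F^\mu$. The weight $\wt(\xi)$ of $\xi\in V^L$ is its number of nonzero entries $\xi_i\in V$. A \emph{block matrix} $T$ of order $L$ over $V$ has entries $T_{l,i}$, $l,i\in[L]$, that are linear maps from $V$ to $V$. Its submatrix with rows $I$ and columns $J$ is $T_{I,J}$.

\subsection{Preliminaries}

\begin{defn}\normalfont
A block matrix $T$ is \emph{superregular} if $T_{l,i}=0$ for $l<i$ and, for every nonzero $\xi\in V^L$ with first nonzero entry $\xi_{i_0}$,
\begin{equation}\label{eq:sr}
\big|\{l\ge i_0:(T\xi)_l=0\}\big|<\wt(\xi).
\end{equation}
\end{defn}

For $\mu=1$ these are the triangular totally nonsingular matrices of \cite{Pudlak}; the Toeplitz case appears in \cite{GRS}. Packet erasures require us to allow every $\mu$. The blocks need not commute, and a nonzero block difference need not be invertible.

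\begin{lem}\label{lem:minor}
Let $T$ be superregular. Suppose that $|I|=|J|$ and $|J\cap[t]|\ge|I\cap[t]|$ for all $t$. Then $T_{I,J}$ is invertible.
\end{lem}
\begin{proof}
Write $I=\{l_1<\dots<l_p\}$ and $J=\{i_1<\dots<i_p\}$, so that $i_h\le l_h$ for all $h$. Suppose that $\xi\neq0$ is supported on $J$ and that $T\xi$ vanishes on $I$. If its first nonzero entry is at $i_h$, then $\wt(\xi)\le p-h+1$. But $T\xi$ vanishes at the $p-h+1$ indices $l_h,\dots,l_p\ge i_h$, contrary to \eqref{eq:sr}.
\end{proof}

\begin{thm}\label{thm:matrix}
A superregular block matrix over $\F^\mu$ has order $L<(32\mu^2\log q)^4$.
\end{thm}

The proof is given in the Appendix. Its plan is as follows. We leave one entry of $\xi$ free in each of $m$ consecutive windows. At every other index of these windows we choose at random between a zero of $\xi$ and a zero of $T\xi$. The resulting vector is at most $m$ zeros short of violating \eqref{eq:sr}. The free entries act as the seed of a hash function applied to the random choices, and this makes $D$ later entries of $T\xi$ nearly uniform. A nearly uniform vector of length $D$ can be cancelled with only $D-m$ further columns, which supplies the missing zeros.

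The hashing step uses the leftover hash argument \cite{ILL}, with one seed reused for many blocks as in \cite{NZ}. The cancellation step is a second-moment argument, in the spirit of the field-size bounds in \cite{GGY,Chen}. When $\mu>1$ there is a further obstacle: the later entries could vary widely and still remain in a coset of a proper subspace of $V$. Lemma~\ref{lem:spread} removes it.

\section{A Coding Framework and the Consequences of Rate-Optimality}\label{sec:framework}

\subsection{A Coding Framework}

At time $t\ge0$ a linear encoder receives a message packet $s(t)\in\F^k$ and sends the coded packet
\[
x(t)=\sum_{u\le t}G(t,u)\,s(u)\in\F^n .
\]
We do not assume that it is systematic or has finite memory. The code is \emph{time-invariant}, or \emph{convolutional}, if $G(t,u)$ depends only on $t-u$. In that case we let time range over $\mathbb Z$, with inputs that vanish at all sufficiently early times. A nonzero input \emph{starts at $t$} if $s(t)$ is its first nonzero packet. The rate is $R=k/n$, where $0<R<1$. Throughout, $R=c/P$ in lowest terms.

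\subsection{An Equivalent Condition for Erasure Recovery}

The channel erases at most $a$ packets in each window of $\tau+1$ slots, and $s(t)$ must be recovered by time $t+\tau$. A linear code achieves this if and only if:
\begin{equation}\label{eq:dist}
\text{every input starting at $t$ has at least $a+1$ nonzero packets among }x(t),\dots,x(t+\tau).
\end{equation}
Indeed, if an input violates \eqref{eq:dist}, then erasing its nonzero packets in $[t:t+\tau]$ makes it indistinguishable from the zero input until the deadline. Conversely, under \eqref{eq:dist} the unerased packets in $[t:t+\tau]$ and the earlier messages determine $s(t)$. For a convolutional code, \eqref{eq:dist} says that the column distance $d_\tau$, counted in packets as in \cite{Badr,KSK}, is at least $a+1$.

The rate of such a code is at most $(\tau+1-a)/(\tau+1)$ \cite{Badr}.

\begin{defn}\normalfont
A code of rate $R$ is \emph{$\tau$-optimal} if $a=(1-R)(\tau+1)$ is an integer and \eqref{eq:dist} holds for this $a$.
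\end{defn}

For a $\tau$-optimal code we put $N=\tau+1$ and $r=N-a$. Then $nr=kN$ and $P\mid N$.

\subsection{Periodic Erasure Patterns}

Rate-optimality leaves no spare redundancy in a periodic pattern with $r$ unerased packets per period. The next lemma makes this precise. Let $\cS\subseteq\mathbb Z$ have period $N$ and $r$ elements in each period. Call $z\in\cS$ \emph{free} if, for every $g\in\F^n$, some input supported on $[z-\tau:z]$ gives $x(z)=g$ and $x(y)=0$ for all $y\in\cS$ with $y<z$.

\begin{lem}\label{lem:free}
For a $\tau$-optimal code, all sufficiently large $z\in\cS$ are free. If the code is time-invariant, then every $z\in\cS$ is free.
\end{lem}
\begin{proof}
Let $\rk(t,u)$ be the rank of the map that takes an input supported on $[t:u]$ to its packets at the times $\cS\cap[t:u]$. An input in the kernel for $u=t+\tau$ has at most $a$ nonzero packets in $[t:t+\tau]$, and hence has $s(t)=0$. It follows that
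\[
\rk(t,t+\tau)=\rk(t+1,t+\tau)+k .
\]
For $z=t+N$, put $\iota(z)=\rk(t+1,z)-\rk(t+1,z-1)$. Then $\iota(z)=0$ for $z\notin\cS$. For $z\in\cS$ we have $\iota(z)\le n$, with equality exactly when $z$ is free. Moreover,
\[
\iota(t+N)-k=\rk(t+1,t+1+\tau)-\rk(t,t+\tau).
\]
Sum this over $t\in[0:pN-1]$. The right side telescopes to a number at least $-nr$. Since $kN=nr$, we obtain
\[
\sum_{z\in\cS\cap[N:(p+1)N-1]}\big(n-\iota(z)\big)\le nr\qquad\text{for every }p\ge1 .
\]
This proves the first assertion. For a time-invariant code, $z$ is free if and only if $z+N$ is free, which gives the second.
\end{proof}

From now on we use the set
\[
\cU=\{t:\ t\bmod P\in[0:c-1]\}.
\]
Every window of $N$ slots contains $r$ times in $\cU$ and $a$ times outside it.

\begin{lem}\label{lem:response}
Let the code be $\tau$-optimal, and let $u\in\cU$ be sufficiently large (arbitrary, if the code is time-invariant). For every $g\in\F^n$ there is a unique input with $x(u)=g$ and $x(y)=0$ for all $y\in\cU\setminus\{u\}$. It depends linearly on $g$ and vanishes before time $u-\tau$.
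\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:free} with $\cS=\cU$. Begin with an input supported on $[u-\tau:u]$ that gives $x(u)=g$ and is zero at the earlier times of $\cU$. For each later $z\in\cU$ in turn, add an input supported on $[z-\tau:z]$ that cancels $x(z)$ and leaves the earlier packets in $\cU$ unchanged. Each message packet is altered only finitely often, so this defines an input.

An input whose packets vanish on all of $\cU$ is zero by \eqref{eq:dist}. This gives uniqueness, and hence linearity.
\end{proof}

We call this input the \emph{response to $g$ at $u$}. The following count converts responses into superregular matrices.

\begin{lem}\label{lem:count}
Let the code be $\tau$-optimal. Suppose that an input starts at $t$, and that its packets are nonzero at no more than $p$ times in $\cU$. Then its packets are zero at fewer than $p$ of the times in $[t:t+\tau]\setminus\cU$.
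\end{lem}
\begin{proof}
If there are $p'$ such zeros, then the window has at most $a-p'+p$ nonzero packets. Now apply \eqref{eq:dist}.
\end{proof}

\section{Lower Bound A: for Codes with Two Deadlines}\label{sec:A}

\begin{thm}\label{thm:A}
Let $\tau_0<\tau$. Every linear code that is both $\tau_0$-optimal and $\tau$-optimal satisfies
\[
n^2\log q>\frac1{46}\Big(\frac{\tau+1}{\tau_0+1}\Big)^{1/4},
\qquad\text{and hence}\qquad
B>\frac17\Big(\frac{\tau+1}{\tau_0+1}\Big)^{1/8}.
\]
\end{thm}
\begin{proof}
Put $N_0=\tau_0+1$ and $L=\lfloor N/(2N_0)\rfloor$. If $L\ge1$, we construct a superregular matrix of order $L$ over $\F^n$.

Use the responses supplied by Lemma~\ref{lem:response} for the deadline $\tau_0$. Fix a large $u_0\equiv c-1\pmod P$. For $i\in[L]$ put
\[
u_i=u_0+2iN_0\in\cU,\qquad y_i=u_i+1\notin\cU .
\]
Let $T_{l,i}\,g$ be the packet $x(y_l)$ of the response to $g$ at $u_i$. This response vanishes before time $u_i-\tau_0$, so $T_{l,i}=0$ for $l<i$.

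Let $\xi\ne0$ have first nonzero entry $\xi_{i_0}$, and add up the responses to $\xi_i$ at $u_i$ for $i\in[L]$. The sum has $x(y_l)=(T\xi)_l$, and has exactly $\wt(\xi)$ nonzero packets in $\cU$. It starts at a time $t\in[u_{i_0}-\tau_0:u_{i_0}]$. For $l\ge i_0$,
\[
0\le y_l-t\le 2N_0(L-1)+1+\tau_0\le\tau .
\]
Lemma~\ref{lem:count}, applied for the deadline $\tau$, now gives \eqref{eq:sr}.

By Theorem~\ref{thm:matrix}, $N/(2N_0)<L+1\le2(32n^2\log q)^4$; this also holds if $L=0$. The first inequality follows because $32\cdot4^{1/4}<46$. The second follows because $B^2\ge n^2\log q$.
\end{proof}

A locally recoverable streaming code \cite{LRSC} recovers one erasure with delay $\tau_0$, and $a$ erasures with delay $\tau$. When $\tau+1=a(\tau_0+1)$, both requirements limit the rate to $\tau_0/(\tau_0+1)$, and a code of this rate is $\tau_0$-optimal and $\tau$-optimal.

\begin{cor}
Every linear rate-optimal locally recoverable streaming code with $\tau+1=a(\tau_0+1)$ and $a\ge2$ has packets of more than $a^{1/8}/7$ bits.
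\end{cor}

\begin{remark}\normalfont
The proof uses $\tau_0$-optimality only for the single pattern in which the packets outside $\cU$ are erased. Hence any $\tau$-optimal code with $B$-bit packets needs a decoding delay $\tau_0$ with $\tau_0+P=\Omega(\tau/B^8)$ on this pattern, although its erasures are spread evenly.
\end{remark}

\section{Lower Bound B: for Convolutional Codes with a Single Deadline}\label{sec:B}

Without a short deadline, a response may start long before the time at which it is prescribed, and the matrix of Section~\ref{sec:A} need not be triangular. For a time-invariant code, however, there are at most $n$ different lead times. We isolate the longest ones and show that they form a triangular system of their own.

\begin{thm}\label{thm:B}
Every $\tau$-optimal convolutional code satisfies
\[
n^2\log q>\frac1{39}\Big(\frac{\tau+1}{P}\Big)^{1/(4n)} .
\]
\end{thm}
\begin{proof}
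Put $\ell=N/P$ and $L=\lfloor\ell^{1/n}\rfloor$. We show that $L<(32n^2\log q)^4$. This suffices, because $\ell^{1/n}<2L$ and $32\cdot2^{1/4}<39$. We may assume that $L\ge2$.

For $i\in\mathbb Z$ let $u_i=iP+c-1\in\cU$ and $y_i=iP+c\notin\cU$. Then $u_i<y_i<u_{i+1}$. By time-invariance, there are linear maps $M_d$ on $\F^n$ such that the response to $g$ at $u_i$ has $x(y_l)=M_{i-l}\,g$.

\begin{itemize}
\item \emph{Step-a: the kernels are nested.}
Let $g\ne0$, and let the response to $g$ at $u_0$ start at $t\le u_0$. Define $d(g)\ge0$ so that $y_{-d(g)}$ is the first $y_l$ with $y_l\ge t$. The window $[t:t+\tau]$ contains $\ell$ of the times $y_l$. By Lemma~\ref{lem:count} with $p=1$, the packets at all of them are nonzero. Therefore
\begin{equation}\label{eq:lead}
M_dg=0\ \text{ for }d>d(g),\qquad M_dg\ne0\ \text{ for }d(g)-\ell<d\le d(g).
\end{equation}
The sets $E_d=\{0\}\cup\{g\neq0:d(g)<d\}=\bigcap_{d'\ge d}\ker M_{d'}$ form an increasing chain of subspaces. Hence $d(g)$ takes at most $n$ values. Let $d_{\max}$ be the largest. By \eqref{eq:lead},
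\begin{equation}\label{eq:ker}
\ker M_d=E_d\qquad\text{for all }d>d_{\max}-\ell .
\end{equation}

\item \emph{Step-b: the images are nested.}
We claim that $\im M_{d'}\subseteq\im M_d$ whenever $1\le d<d'$. Here $y_0<u_d<u_{d'}$.

Let $z\in\cU$ with $z\ge u_{d'}$. Then there is an input supported on $[z-\tau:z]$ that gives $x(z)$ any prescribed value, and whose packets vanish at $y_0$ and at all earlier times of $\cU\setminus\{u_d\}$. If $y_0<z-\tau$, this is Lemma~\ref{lem:free} for $\cS=\cU$. Otherwise $y_0$ and $u_d$ both lie in $[z-\tau:z-1]$. We then apply Lemma~\ref{lem:free} to the $N$-periodic set that agrees with $\cU$ on $[z-\tau:z]$, except that $u_d$ is replaced by $y_0$.

Given $g'$, successive corrections as in Lemma~\ref{lem:response} now produce an input with $x(u_{d'})=g'$, with $x(y_0)=0$, and with zero packets on $\cU\setminus\{u_d,u_{d'}\}$. Put $g=x(u_d)$. By \eqref{eq:dist}, this input is the sum of the response to $g'$ at $u_{d'}$ and the response to $g$ at $u_d$. Evaluating at $y_0$ gives $M_{d'}g'=-M_dg$, which proves the claim.

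\item \emph{Step-c: choice of a scale.}
The numbers $d_{\max}-d(g)$ take at most $n-1$ nonzero values. So there is a $\Delta\in\{1,L,\dots,L^{n-1}\}$ such that none of them lies in $[\Delta:L\Delta-1]$. Note that $L\Delta\le\ell$. Put
\[
d_*=d_{\max}-\Delta+1,\qquad \mathcal D=[d_{\max}-L\Delta+1:d_*].
\]
By \eqref{eq:ker}, all the maps $M_d$ with $d\in\mathcal D$ have the same kernel $E=E_{d_*}$. Its codimension $\mu$ satisfies $1\le\mu\le n$.

These maps also have the same image $E'$. If every element of $\mathcal D$ is positive, this follows from Step-b and the equality of their ranks. Otherwise $E=\{0\}$, and every image is $\F^n$.

\item \emph{Step-d: the matrix.}
Choose a complement $V$ of $E$ in $\F^n$, and identify both $V$ and $E'$ with $\F^\mu$. For $l,i\in[L]$ let
\[
T_{l,i}=M_{d_*+(i-l)\Delta}\big|_V .
\]
For $l<i$ the subscript exceeds $d_{\max}$, so $T_{l,i}=0$. For $l\ge i$ it lies in $\mathcal D$, so $T_{l,i}$ maps $V$ bijectively onto $E'$.

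Let $\xi\in V^L$ have first nonzero entry $\xi_{i_0}$, and add up the responses to $\xi_i$ at $u_{i\Delta}$. The sum has $x(y_{l\Delta-d_*})=(T\xi)_l$, and has $\wt(\xi)$ nonzero packets in $\cU$. Let it start at $t$. Since $(T\xi)_{i_0}\ne0$, we have $t\le y_{i_0\Delta-d_*}$. By the definition of $d_{\max}$, we have $t>y_{i_0\Delta-d_{\max}-1}$. Thus $[t:t+\tau]$ contains every $y_h$ with
\[
i_0\Delta-d_*\le h\le i_0\Delta-d_{\max}+\ell-1 .
\]
Because $L\Delta\le\ell$, this range includes $h=l\Delta-d_*$ for all $l\in[i_0:L]$. Lemma~\ref{lem:count} gives \eqref{eq:sr}.
\end{itemize}
So $T$ is superregular, and Theorem~\ref{thm:matrix} gives $L<(32\mu^2\log q)^4\le(32n^2\log q)^4$.
\end{proof}

\begin{cor}
Fix the rate, and consider $\tau$-optimal convolutional codes as $\tau\to\infty$. If $n$ is fixed, then $q\ge2^{\Omega(\tau^{1/(4n)})}$. If $q$ is at most polynomial in $\tau$, then $n=\Omega(\log\tau/\log\log\tau)$.
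\end{cor}

\section{Codes for Comparison}\label{sec:codes}

Diagonal embedding of a $[\tau+1,r]$ MDS code gives a $\tau$-optimal convolutional code with $n=\tau+1$ and $q=O(\tau)$ \cite{KSK}. The other achievable entries of Table~\ref{tab:results} also come from standard ideas: interleaving of MDS codes, and the existence of MDP codes over large fields \cite{HRS,GRS}. We include the short proofs.

\begin{prop}
Let $R=c/P$ and let $N=\tau+1$ be a multiple of $P$.
\begin{enumerate}
\item There is a $\tau$-optimal time-varying code with $n=P$ and $q=2^{\lceil\log N\rceil}$.
\item There is a convolutional code with $n=P$ and $q=2^{PN+2}$ that is $\tau'$-optimal for every $\tau'\le\tau$ with $P\mid\tau'+1$.
\end{enumerate}
\end{prop}
\begin{proof}
1) Regard the $P$ symbol positions of a packet as separate streams. Cut stream $i\in[0:P-1]$ into blocks of $N$ slots that begin at the times congruent to $iN/P$ modulo $N$. Each block carries a systematic $[N,r]$ Reed--Solomon codeword, with message symbols at negative times set to zero. At any time, exactly $c$ streams carry message symbols, so the rate is $c/P$. An input starting at $t$ makes some block through time $t$ nonzero. That block has at least $N-r+1=a+1$ nonzero symbols, all in $[t:t+\tau]$.

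2) Take a systematic convolutional code with $k=c$ whose parity matrices of lags $0,\dots,\tau$ are independent and uniform. For a fixed input with $s(0)\ne0$ and $h\le\tau$, the $(n-k)(h+1)$ parity symbols in $[0:h]$ are uniform. Up to scalars, at most $2^{n(h+1)}q^{(n-k)(h+1)}/(q-1)$ nonzero words on $[0:h]$ have at most $(n-k)(h+1)$ nonzero symbols. So the probability that such a word is produced, for some $h\le\tau$ and some input with $s(0)\neq0$, is at most $2^{nN+1}/(q-1)<1$. When none is produced, every input starting at $0$ has more than $(1-R)(h+1)$ nonzero packets in $[0:h]$, for every $h\le\tau$.
\end{proof}

\appendices
\section{Proof of Theorem~\ref{thm:matrix} (Superregular Block Matrices)}

Put $Q=q^\mu=|V|$ and
\[
\lambda=\lceil\log Q\rceil,\qquad m=16\mu\lambda,\qquad D=7\lambda m,\qquad K=m\mu D=1792(\mu\lambda)^3 .
\]
Then
\[
m(K+1)+8D+8\lambda K\le43920(\mu\lambda)^4<(32\mu^2\log q)^4 .
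\]
Suppose that $T$ is superregular and that its order is at least the last quantity. We can then choose disjoint sets of indices, in increasing order,
\[
\{\sigma_1\},\ W_1,\ \{\sigma_2\},\ W_2,\ \dots,\ \{\sigma_m\},\ W_m,\ Y,\ Z,
\]
with $|W_i|=K$, $|Y|=8D$ and $|Z|=8\lambda K$.

A \emph{pattern} is a set $A=A_1\cup\dots\cup A_m$ with $A_i\subseteq W_i$. Write $A_{>i}=A_{i+1}\cup\dots\cup A_m$. For $v\in V^m$, let $\xi(A,v)$ be the vector $\xi$ with
\[
\xi_{\sigma_i}=v_i\ \ (i\in[m]),\qquad (T\xi)_t=0\ \ (t\in A),\qquad \xi_t=0\ \ (t\notin A\cup\{\sigma_1,\dots,\sigma_m\}).
\]
The diagonal blocks of $T$ are invertible by Lemma~\ref{lem:minor}, so these conditions determine $\xi$ one entry at a time. For $t\in Z$ define the linear map
\[
X_t(A):V^m\to V,\qquad v\mapsto\big(T\xi(A,v)\big)_t .
\]
Let $X_{t,i}(A)$ be its restriction to the $i$-th coordinate of $v$. If only $v_i$ is nonzero, then $\xi(A,v)$ vanishes before $\sigma_i$. Hence $X_{t,i}(A)$ depends only on $A_i$ and $A_{>i}$. In what follows, $A$ is a uniformly random pattern.

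\subsection{Spread in Every Direction}

\begin{lem}\label{lem:spread}
Let $I\subseteq Z$ with $|I|=K$. For each $t\in I$, let $\varphi_t$ be a nonzero linear functional on $V$, and let $\psi_t$ be a linear functional on $V^m$. Then
\[
\Pr\big[\varphi_tX_t(A)=\psi_t\ \text{for all }t\in I\big]\le2^{-mK/\mu}.
\]
\end{lem}
\begin{proof}
Expose $A_m,\dots,A_1$ in this order. It suffices to show that, for fixed $i$ and $A_{>i}$, any family $\mathcal A$ of sets $A_i$ on which $(\varphi_tX_{t,i})_{t\in I}$ is constant has at most $2^{K-K/\mu}$ members.

Every $\eta\in V^{W_i}$ has a unique extension $\bar\eta$ that is supported on $W_i\cup A_{>i}$ and has $T\bar\eta=0$ on $A_{>i}$. Apply Lemma~\ref{lem:minor} to the rows $A_{>i}\cup I$ and the columns $W_i\cup A_{>i}$. It shows that $\eta\mapsto(T\bar\eta)_I$ is injective, and therefore bijective. Hence the map
\[
\Phi(\eta)=\big(\varphi_t((T\bar\eta)_t)\big)_{t\in I}\in\F^K
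\]
is onto, and $\dim\ker\Phi=K\mu-K$.

Call $w\in W_i$ a \emph{branching index} if it is the first index at which some two members $A_i,A_i'$ of $\mathcal A$ differ. Say $w\in A_i\setminus A_i'$, and let $A,A'$ be corresponding patterns. Take $v$ with $v_i=g$ and all other coordinates zero. The difference $\xi(A,v)-\xi(A',v)$ is the extension of its restriction $\eta$ to $W_i$, and $\Phi(\eta)=0$ by the definition of $\mathcal A$. This $\eta$ vanishes before $w$, and $\eta_w=\xi(A,v)_w$.

The map $g\mapsto\xi(A,v)_w$ is injective. To see this, suppose that $\xi(A,v)_w=0$. Then the part of $\xi(A,v)$ on the columns $\{\sigma_i\}\cup(A_i\cap[w-1])$ is annihilated by the rows $A_i\cap[w]$. By Lemma~\ref{lem:minor}, $g=0$.

So for each branching index $w$, the space $\ker\Phi$ contains vectors that vanish before $w$ and take any prescribed value in $V$ at $w$. If there are $\beta$ branching indices, it follows that $\beta\mu\le K\mu-K$. A member of $\mathcal A$ is determined by which branching indices it contains. Thus $|\mathcal A|\le2^\beta\le2^{K-K/\mu}$.
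\end{proof}

\subsection{Nearly Uniform Outputs}

Let $v$ be uniform on $V^m$ and independent of $A$.

\begin{lem}\label{lem:fresh}
Let $\Gamma$ be a function of $A$ that takes at most $2^{\lambda K}$ values. Then there is a $t\in Z$ with
\[
H\big(X_t(A)v\mid\Gamma,v\big)\ge\log Q-\tfrac12 .
\]
\end{lem}
\begin{proof}
Call a pattern $A^0$ \emph{bad at $t$} if some nonzero functional $\varphi$ on $V$ satisfies
\[
\Pr\big[\varphi X_t(A)=\varphi X_t(A^0)\ \big|\ \Gamma(A)=\Gamma(A^0)\big]\ge\frac1{8Q}.
\]
\begin{itemize}
\item \emph{Few patterns are bad.}
Suppose that a pattern is bad at $K$ or more indices. Record its value of $\Gamma$, a set $I$ of $K$ such indices, and, for each $t\in I$, a witness $\varphi_t$ and the value $\psi_t$ of $\varphi_tX_t$. Given $\Gamma$, $t$ and $\varphi_t$, there are at most $8Q$ possibilities for $\psi_t$. Lemma~\ref{lem:spread} bounds the probability of each record. So the total probability of these patterns is at most
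\[
2^{\lambda K}\binom{8\lambda K}{K}(8Q^2)^K\,2^{-16\lambda K}
\le2^{\lambda K}\big(176\lambda\,4^\lambda\big)^K2^{-16\lambda K}
\le2^{-4\lambda K}\le\frac1{8\lambda}.
\]
The expected number of bad indices is therefore at most $K+|Z|/(8\lambda)=|Z|/(4\lambda)$. Fix a $t$ at which $A$ is bad with probability at most $1/(4\lambda)$.

\item \emph{Hashing the remaining patterns.}
Fix a value $\gamma$ of $\Gamma$. Let $p_\gamma$ be the conditional probability that $A$ is not bad at $t$, and assume that $p_\gamma>0$. Condition further on this event. Then, for each $\varphi\ne0$, every value of $\varphi X_t(A)$ has probability at most $1/(8Qp_\gamma)$.

Let $X$ and $X'$ be independent samples of $X_t(A)$ under this conditioning. For any linear map $S:V^m\to V$, we have $\Pr_v[Sv=0]=1/|\im S|=|\{\varphi:\varphi S=0\}|/Q$. Hence
\[
\Pr[Xv=X'v]=\frac1Q\sum_\varphi\Pr[\varphi X=\varphi X']\le\frac1Q\Big(1+\frac1{8p_\gamma}\Big).
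\]
Entropy is at least the negative logarithm of the collision probability. With Jensen's inequality over $v$, and $\log(1+x)\le2x$, this gives
\[
H(Xv\mid v)\ge\log Q-\frac1{4p_\gamma}.
\]
\end{itemize}
Multiply by $p_\gamma$ and average over $\gamma$. Since conditioning does not increase entropy,
\[
H\big(X_t(A)v\mid\Gamma,v\big)\ge\Big(1-\frac1{4\lambda}\Big)\log Q-\frac14\ge\log Q-\frac12 .\qedhere
\]
\end{proof}

We now choose indices $t_1,\dots,t_D\in Z$. To choose $t_h$, apply Lemma~\ref{lem:fresh} with $\Gamma=(X_{t_1}(A),\dots,X_{t_{h-1}}(A))$. This is allowed, since $\Gamma$ takes at most $Q^{m\mu D}=Q^K\le2^{\lambda K}$ values. The indices are distinct, because an index already chosen has conditional entropy zero, while $\log Q-\frac12>0$.

Put $I=\{t_1,\dots,t_D\}$ and $X_I(A)v=(X_t(A)v)_{t\in I}$. By the chain rule,
\[
H\big(X_I(A)v\mid v\big)\ge D\big(\log Q-\tfrac12\big).
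\]
Fix a value of $v$ for which the entropy of $X_I(A)v$ is at least this large. Then $v\ne0$, and
\begin{equation}\label{eq:large}
\big|\{X_I(A)v:\ A\text{ a pattern}\}\big|\ge2^{-D/2}\,Q^D .
\end{equation}

\subsection{Cancelling with Fewer Columns}

For $J\subseteq Y$ with $|J|=D-m$, let $U_J=\im T_{I,J}\subseteq V^I$.

\begin{lem}\label{lem:cover}
At most $2^{-D}Q^D$ vectors of $V^I$ lie outside every $U_J$.
\end{lem}
\begin{proof}
All of $Y$ precedes all of $I$. So Lemma~\ref{lem:minor} gives $|U_J|=Q^{D-m}$ and $|U_J+U_{J'}|=Q^{\min\{D,|J\cup J'|\}}$.

Let $J,J'$ be independent and uniform, and put $f(z)=Q^m\Pr_J[z\in U_J]$. For uniform $z\in V^I$ we have $\mathbb Ef=1$ and
\[
\mathbb Ef^2=Q^{2m-D}\,\mathbb E|U_J\cap U_{J'}|=\mathbb E\,Q^{D-\min\{D,|J\cup J'|\}}.
\]
The last exponent is at most $m$, and it is zero unless $|J\cap J'|\ge D-2m$. Since $|Y|=8D$, a union bound over the subsets of $J$ of size $D-2m$ shows that this event has probability at most $2^D8^{-(D-2m)}$. By Chebyshev's inequality,
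\[
\Pr[f=0]\le\mathrm{Var}f\le Q^m2^{6m-2D}\le2^{7\lambda m-2D}=2^{-D}.\qedhere
\]
\end{proof}

By \eqref{eq:large} and Lemma~\ref{lem:cover}, there are a pattern $A$ and a set $J$ with $X_I(A)v\in U_J$. Choose $\xi'$ supported on $J$ such that $(T\xi')_I=-X_I(A)v$, and put $\xi=\xi(A,v)+\xi'$.

The set $J$ comes after $A$, so $T\xi$ vanishes on the rows $A\cup I$. The vector $\xi$ is supported on the columns $\{\sigma_1,\dots,\sigma_m\}\cup A\cup J$. These two sets both have $|A|+D$ elements, and they satisfy the hypothesis of Lemma~\ref{lem:minor}. Hence $\xi=0$, which contradicts $v\ne0$. This proves Theorem~\ref{thm:matrix}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{MS} E. Martinian and C.-E. W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, 2004.
\bibitem{MT} E. Martinian and M. Trott, ``Delay-optimal burst erasure code construction,'' in \emph{Proc. IEEE ISIT}, 2007.
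\bibitem{Badr} A. Badr, P. Patil, A. Khisti, W.-T. Tan and J. Apostolopoulos, ``Layered constructions for low-delay streaming codes,'' \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{Fong} S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu and J. Apostolopoulos, ``Optimal streaming codes for channels with burst and arbitrary erasures,'' arXiv:1801.04241.
\bibitem{KK} M. N. Krishnan and P. V. Kumar, ``Rate-optimal streaming codes for channels with burst and isolated erasures,'' arXiv:1801.05919.
\bibitem{KSK} M. N. Krishnan, D. Shukla and P. V. Kumar, ``Low field-size, rate-optimal streaming codes for channels with burst and random erasures,'' arXiv:1903.06210.
\bibitem{DFK} E. Domanovitz, S. L. Fong and A. Khisti, ``An explicit rate-optimal streaming code for channels with burst and arbitrary erasures,'' arXiv:1904.06212.
\bibitem{Vajha} M. Vajha, V. Ramkumar, M. N. Krishnan and P. V. Kumar, ``Explicit rate-optimal streaming codes with smaller field size,'' arXiv:2105.04432.
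\bibitem{SDE} V. Ramkumar, M. Vajha, M. N. Krishnan and P. V. Kumar, ``Staggered diagonal embedding based linear field size streaming codes,'' arXiv:2005.07113.
\bibitem{LRSC} V. Ramkumar, M. Vajha and P. V. Kumar, ``Locally recoverable streaming codes for packet-erasure recovery,'' in \emph{Proc. IEEE ITW}, 2021.
\bibitem{HRS} R. Hutchinson, J. Rosenthal and R. Smarandache, ``Convolutional codes with maximum distance profile,'' arXiv:math/0307196.
\bibitem{GRS} H. Gluesing-Luerssen, J. Rosenthal and R. Smarandache, ``Strongly-MDS convolutional codes,'' \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem{Pudlak} P. Pudl\'ak, ``Linear tree codes and the problem of explicit constructions,'' arXiv:1310.5684.
\bibitem{Chen} Z. Chen, ``A lower bound on the field size of convolutional codes with a maximum distance profile and an improved construction,'' arXiv:2305.08388.
\bibitem{ILL} R. Impagliazzo, L. A. Levin and M. Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. ACM STOC}, 1989.
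\bibitem{NZ} N. Nisan and D. Zuckerman, ``Randomness is linear in space,'' \emph{J. Comput. Syst. Sci.}, 1996.
\bibitem{GGY} S. Gopi, V. Guruswami and S. Yekhanin, ``Maximally recoverable LRCs: A field size lower bound and constructions for few heavy parities,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\end{thebibliography}
\end{document}
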